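\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}^2}
\newcommand{\dB}{\partial\mathbb{B}^2}
\newcommand{\Bc}{\overline{\mathbb{B}^2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aut}{\operatorname{Aut}(\mathbb{B}^2)}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[The Liouville equation with a nonlinear Neumann condition]
{A short proof of the classification for the Liouville equation with a
nonlinear Neumann boundary condition, and sharp inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cai and Shouman that classifies the
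smooth solutions of
\[
-\Delta u=Ke^{2u}\quad\text{in }\B,\qquad
\frac{\partial u}{\partial\nu}+\lambda=ke^{u}\quad\text{on }\dB,
\]
for all $K,k\in\R$ and $\lambda\in(0,1]$. The proof computes $(e^{-u})_{zz}$ on
the unit circle. Its imaginary part identifies a holomorphic function, and the
integral of its real part then has two opposite signs. The same identity settles
the range $1<\lambda\le2$ for $K>0$ and every $k$. We also derive the associated
sharp Sobolev-trace-type inequalities from a monotonicity formula, with no
compactness argument.
\end{abstract}

\maketitle

\section{Introduction}

A basic uniqueness problem of conformal geometry is to find all metrics on the
disk with constant Gauss curvature and constant boundary geodesic curvature.
The metric $e^{2u}|dz|^2$ on the unit disk $\B\subset\mathbb{C}$ has curvatures
$K$ and $k$ exactly when $u$ solves
\begin{equation}\label{eq:main}
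\begin{cases}
-\Delta u=Ke^{2u}&\text{in }\B,\\[1mm]
\dfrac{\partial u}{\partial\nu}+\lambda=ke^{u}&\text{on }\dB
\end{cases}
\end{equation}
with $\lambda=1$, where $\nu$ is the outer unit normal. In that case the solutions
are permuted by the M\"obius action
\[
T_\phi u:=u\circ\phi+\log|\phi'|,\qquad \phi\in\Aut,
\]
which pulls the metric back by $\phi$. Other values of $\lambda$ break this symmetry.

Our main purpose is to give a simpler proof of the following classification, due
to Cai and Shouman \cite[Theorems 1.1 and 2.1]{CS}. Put
\[
u_\epsilon(z):=-\log\frac{\epsilon^2+K|z|^2}{2\epsilon},\qquad
\epsilon_\pm:=\frac{k\pm\sqrt{k^2+\lambda(2-\lambda)K}}{\lambda}.
\]

\begin{theorem}\label{thm:class}
Let $K,k\in\R$ and $\lambda\in(0,1]$. The solutions $u\in C^\infty(\Bc)$ of
\eqref{eq:main} are exactly the functions
\[
u=\begin{cases}
u_\epsilon&\text{if }0<\lambda<1,\\[1mm]
T_\phi u_\epsilon,\quad\phi\in\Aut,&\text{if }\lambda=1,
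\end{cases}
\]
where $k$ and $\epsilon$ are as follows.
\begin{enumerate}
\item If $K>0$, then $k$ is arbitrary and $\epsilon=\epsilon_+$.
\item If $K=0$, then $k>0$ and $\epsilon=\epsilon_+$.
\item If $K<0$ and $\lambda=1$, then $k>\sqrt{-K}$ and $\epsilon=\epsilon_+$.
\item If $K<0$ and $\lambda<1$, then $k\ge\sqrt{-\lambda(2-\lambda)K}$. Here
$\epsilon\in\{\epsilon_+,\epsilon_-\}$ when $k<\sqrt{-K}$, and
$\epsilon=\epsilon_+$ otherwise.
\end{enumerate}
\end{theorem}

\noindent The earlier proofs, of this theorem and of its special cases, are of
several kinds.
\begin{enumerate}
\item For $\lambda=1$, see \cite{LZ,Ou,Zh} for arguments on the half-plane by
moving planes or spheres. Hang and Wang \cite{HW} gave a complex-analytic proof,
based on a holomorphic function attached to the solution.

\item The flat case goes back to \cite{OPS}. Wang \cite{Wang} treated it by the
maximum principle and, for all $\lambda>0$, by the Hilbert transform.

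\item For $K>0$, Dou and Xu handled $k=0$ and $\lambda\le1$ by integral identities;
see the account in \cite[Section 1]{DHP}. Dou, Hu and Peng \cite{DHP} handled
$K=k=1$ and $\lambda\le2$. They lift the solution to a holomorphic map into
$\mathbb{C}^2$, factor the lift in a Hardy space, and compare moments of Taylor
coefficients.

\item The proof of the full theorem in \cite{CS} uses the subharmonic P-function
$\Delta e^{-u}$. Integrating its Laplacian produces three boundary terms. Two of
them are removed by two further integral identities, which rest on a divergence
formula for closed conformal vector fields.
\end{enumerate}

Our proof is contained in the identity
\begin{equation}\label{eq:key}
4\int_{\B}(1-|z|^2)\,\frac{|v_{zz}|^2}{v}
=(\lambda-1)\int_{\B}e^{-h}|\nabla h|^2 ,
\end{equation}
where $v=e^{-u}$ and $h$ is the harmonic function equal to $u$ on $\dB$. The
constants $K$ and $k$ do not appear, and for $\lambda\le1$ both sides must vanish.

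The two ingredients of \eqref{eq:key} have precedents. The subharmonicity of
$\Delta v$ is the starting point of \cite{CS}. The relation \eqref{eq:Qh} below,
between $v_{zz}/v$ and $h$, extends the argument of \cite{HW}; for $K=k=1$ it was
obtained in \cite[Section 2.2]{DHP} by way of the lift. The new observation is that
these two facts give opposite signs to a single boundary integral, so that nothing
else from either proof is needed. Remark~\ref{rem:compare} makes the comparison
precise.

Identity \eqref{eq:key} remains useful when $\lambda>1$. A few more lines give
the following.

\begin{theorem}\label{thm:ext}
Let $K>0$, $k\in\R$ and $1<\lambda\le2$. If $u\in C^\infty(\Bc)$ solves
\eqref{eq:main}, then $\epsilon_+>0$ and $u=u_{\epsilon_+}$.
\end{theorem}

For $K=k=1$ this is due to \cite{DHP}. The case $k=0$, $1<\lambda<2$ is recorded in
\cite[Section 1]{DHP} as a question left open by Dou and Xu.

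\medskip

The second main result of \cite{CS} is a family of sharp inequalities. Write
$\mean{f}:=\frac1{2\pi}\int_{\dB}f$, and for $u\in H^1(\B)$ set
\[
E:=\frac1{4\pi}\int_{\B}|\nabla u|^2+\mean{u},\qquad
A:=\frac1\pi\int_{\B}e^{2u},\qquad L:=\mean{e^u},\qquad I:=\frac{L^2}{A}.
\]
The functionals in question, denoted by $F_{1,\alpha}$ in \cite{CS}, are
\[
F_\alpha(u):=E-\frac\alpha2\log A-(1-\alpha)\log L .
\]
Let $\varphi(t):=t-1-\log t$ and $w_q(z):=-\log\frac{1+q|z|^2}{1+q}$ for $q>-1$.

\begin{theorem}[{\cite[Theorem 1.3 and Corollary 1.4]{CS}}]\label{thm:ineq}
Let $u\in H^1(\B)$.
\begin{enumerate}
\item We have $F_0(u)\ge\varphi(I(u))$. Equality holds exactly when
$u=T_\phi w_q+c$ for some $\phi\in\Aut$, $q>-1$ and $c\in\R$.
\item For every $\alpha<2$,
\[
F_\alpha(u)\ge m_\alpha:=-\frac\alpha2-\Big(1-\frac\alpha2\Big)\log\Big(1-\frac\alpha2\Big).
\]
Equality holds exactly for the functions in \textup{(1)} with $q=\alpha/(2-\alpha)$.
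\end{enumerate}
\end{theorem}

In \cite{CS}, part (2) is proved by the direct method, with an Aubin-type
inequality when $\alpha\ge1$, and part (1) is deduced from it. We prove (1) first,
by showing that $F_0-\varphi(I)$ is monotone under dilations. The classification is
used only for the equality cases.

\medskip
\noindent\textbf{Organization of the paper.} Theorems~\ref{thm:class} and
\ref{thm:ext} are proved in Section~\ref{sec:class}, and Theorem~\ref{thm:ineq} in
Section~\ref{sec:ineq}.

\section{Classification results}\label{sec:class}

We write $z=re^{i\theta}$, so that $2z\partial_z=r\partial_r-i\partial_\theta$ and
$\Delta=4\partial_z\partial_{\bar z}$. Steps 1--3 below prove \eqref{eq:key} and are
valid for all real $K$, $k$ and $\lambda$. Step 4 reads off the solutions.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
\textbf{Step 1:} For $v:=e^{-u}$, problem \eqref{eq:main} reads
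\begin{equation}\label{eq:v}
4(vv_{z\bar z}-v_zv_{\bar z})=K\quad\text{in }\B,\qquad
v_r=\lambda v-k\quad\text{on }\dB .
\end{equation}
Differentiating the first equation in $z$ gives $vv_{zz\bar z}=v_{zz}v_{\bar z}$.
Hence $Q:=v_{zz}/v$ is holomorphic, and
\begin{equation}\label{eq:bi}
\Delta^2v=16\,(Qv)_{\bar z\bar z}=16\,Q\,v_{\bar z\bar z}=16\,v|Q|^2 .
\end{equation}

\noindent\textbf{Step 2:} Since $4z^2\partial_z^2=(2z\partial_z)^2-2(2z\partial_z)$,
on the unit circle we have
\begin{equation}\label{eq:polar}
4z^2Q\,v=\big(\Delta v-2v_r-2v_{\theta\theta}\big)+2i\,(v-v_r)_\theta .
\end{equation}
Let $h\in C^\infty(\Bc)$ be the harmonic function equal to $u$ on $\dB$. By the
boundary condition, $(v-v_r)_\theta=(1-\lambda)v_\theta=-(1-\lambda)vh_\theta$ on
$\dB$. As $2zh_z=h_r-ih_\theta$ there, the imaginary part of \eqref{eq:polar} says
that the holomorphic function $z^2Q-(1-\lambda)zh_z$ is real on $\dB$. It is
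therefore constant, and it vanishes at the origin. Thus
\begin{equation}\label{eq:Qh}
zQ=(1-\lambda)\,h_z\qquad\text{in }\Bc .
\end{equation}

\noindent\textbf{Step 3:} By \eqref{eq:Qh}, the real part of \eqref{eq:polar} is
\[
\Delta v-2v_r-2v_{\theta\theta}=2(1-\lambda)\,e^{-h}h_r\qquad\text{on }\dB .
\]
Integrating over $\dB$ and using the divergence theorem on both sides, we get
\[
\int_{\dB}\Delta v-2\int_{\B}\Delta v=2(\lambda-1)\int_{\B}e^{-h}|\nabla h|^2 .
\]
By Green's formula the left side equals $\frac12\int_{\B}(1-|z|^2)\Delta^2v$. With
\eqref{eq:bi}, this is \eqref{eq:key}. Consequently $v_{zz}\equiv0$ if
$\lambda\le1$, and $h$ is constant if $\lambda<1$.

\medskip
\noindent\textbf{Step 4:} As $v$ is real, $v_{zz}=v_{\bar z\bar z}=0$. So all third
derivatives of $v$ vanish, and
\[
v=a|z|^2+\operatorname{Re}(bz)+c,\qquad a,c\in\R,\quad b\in\mathbb{C}.
\]
If $\lambda<1$, then $v$ is constant on $\dB$, so $b=0$. If $\lambda=1$, choose
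$\phi\in\Aut$ sending $0$ to a maximum point of $(1-|z|^2)e^u$. Because
$(1-|z|^2)|\phi'|=1-|\phi|^2$, the function $(1-|z|^2)e^{T_\phi u}$ is maximal at
$0$. After replacing $u$ by the solution $T_\phi u$, we have $\nabla u(0)=0$, and
again $b=0$.

Write $c=v(0)=\epsilon/2>0$. The interior equation in \eqref{eq:v} is $4ac=K$,
which means $u=u_\epsilon$. The positivity of $v$ on $\Bc$ and the boundary
condition become
\begin{equation}\label{eq:eps}
\epsilon>\sigma:=\sqrt{\max\{-K,0\}},\qquad
k=\kappa(\epsilon):=\frac{\lambda\epsilon}{2}-\frac{(2-\lambda)K}{2\epsilon}.
\end{equation}
Conversely, \eqref{eq:eps} makes $u_\epsilon$ a solution, and when $\lambda=1$ so is
every $T_\phi u_\epsilon$.

The equation $k=\kappa(\epsilon)$ is a quadratic with roots $\epsilon_\pm$. The
function $\kappa$ increases from $(0,\infty)$ onto $\R$ if $K>0$, and onto
$(0,\infty)$ if $K=0$. This gives (1) and (2). If $K<0$, then
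$\kappa(\sigma)=\sigma$. On $[\sigma,\infty)$ the function $\kappa$ decreases until
$\epsilon=\sigma\sqrt{(2-\lambda)/\lambda}$, where it equals
$\sigma\sqrt{\lambda(2-\lambda)}$, and then increases to $+\infty$. The turning
point is the excluded endpoint $\sigma$ exactly when $\lambda=1$. This gives (3)
and (4).
\end{proof}

\begin{remark}
Up to a rotation, which does not affect $u_\epsilon$, every automorphism has the
form $\phi(z)=(z+\zeta)/(1+\bar\zeta z)$ with $\zeta\in\B$. The solutions for
$\lambda=1$ are therefore
\[
u(z)=-\log\frac{\epsilon^2|1+\bar\zeta z|^2+K|z+\zeta|^2}{2\epsilon(1-|\zeta|^2)} .
\]
These are the three families displayed in \cite[Theorem 2.1]{CS}.
\end{remark}

\begin{remark}\label{rem:compare}
Formula \eqref{eq:bi} is the complex form of the Bochner computation in \cite{CS},
and our use of Green's formula is equivalent to one of the three integral
identities there. The other two have no counterpart here. They arise in \cite{CS}
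from the normal derivative of $\Delta v$, which contains the factor
$v_r=\lambda v-k$ of unknown sign. We never compute that derivative. The boundary
condition enters \eqref{eq:key} only through its tangential derivative, in which
$k$ has disappeared. Compared with \cite{DHP}, we use neither the lift nor its
factorization, and this is why the sign of $K$ plays no role.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Write $e^{-h}=|g|^2$ with $g$ holomorphic and nowhere zero. Then $h_z=-g'/g$ and
$e^{-h}|\nabla h|^2=4|g'|^2$. By \eqref{eq:Qh} we have $zQ=(\lambda-1)g'/g$, so
$g'=\sum_{n\ge1}b_nz^n$ has no constant term. Since $K>0$, the maximum principle
gives $u>h$ in $\B$, that is, $v<|g|^2$. If $g'\not\equiv0$, then \eqref{eq:key} and
$\lambda-1\le1$ yield
\[
\int_{\B}|g'|^2
=(\lambda-1)\int_{\B}\frac{1-|z|^2}{|z|^2}\,\frac{v}{|g|^2}\,|g'|^2
<\pi\sum_{n\ge1}\frac{|b_n|^2}{n(n+1)}
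\le\pi\sum_{n\ge1}\frac{|b_n|^2}{n+1}=\int_{\B}|g'|^2,
\]
which is absurd. Hence $h$ is constant and $Q=0$. As in Step 4, $u=u_\epsilon$ with
$\epsilon$ satisfying \eqref{eq:eps}. Finally $\epsilon_-\le0$, so
$\epsilon=\epsilon_+$.
\end{proof}

\section{Sharp inequalities and the deficit estimate}\label{sec:ineq}

Consider the functional
\[
G:=F_0-\varphi(I)=E+\log L-\log A-I+1 .
\]
It is unchanged when a constant is added to $u$, and it vanishes on constants.
Since $F_\alpha=F_0+\frac\alpha2\log I$, for $\alpha<2$ we have
\begin{equation}\label{eq:split}
F_\alpha-m_\alpha=G+\beta\,\varphi(I/\beta),\qquad\beta:=1-\frac\alpha2 .
\end{equation}
As $\varphi\ge0$, both inequalities in Theorem~\ref{thm:ineq} follow from $G\ge0$.

We need one inequality on the circle. It is a form of Schwartz's inequality for the
Schwarzian derivative \cite{Sch}; see also \cite{EHL,Tab}. The proof is short, so we
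include it.

\begin{lemma}\label{lem:circle}
If $u\in C^\infty(\dB)$ and $p:=e^u/\mean{e^u}$, then
$\mean{p^2}\le1+\mean{u_\theta^2}$.
\end{lemma}

\begin{proof}
Let $s(\theta):=\int_0^\theta p$, so that $s(\theta+2\pi)=s(\theta)+2\pi$. As a
function of $s$, $y:=\sqrt p\,e^{i\theta/2}$ satisfies $y(s+2\pi)=-y(s)$. Expanding
it in the functions $e^{i(n+1/2)s}$ gives
$\int_0^{2\pi}|y|^2\,ds\le4\int_0^{2\pi}|y_s|^2\,ds$. This is the claim, because
$|y|^2\,ds=p^2\,d\theta$ and $4|y_s|^2\,ds=(1+u_\theta^2)\,d\theta$.
\end{proof}

The next lemma is the main point. A related link, between the Schwarzian action and
the variation of the Loewner energy along equipotentials, appears in \cite{VWW}.

\begin{lemma}\label{lem:mono}
Let $u\in C^\infty(\Bc)$ and $u^t(z):=u(tz)+\log t$. Then $t\mapsto G(u^t)$ is
nondecreasing on $(0,1]$, and $G(u)\ge0$.
\end{lemma}

\begin{proof}
Since $(u^t)^\tau=u^{t\tau}$, it is enough to compute the derivative at $t=1$, which
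we denote by a dot. With $p=e^u/L$ and $\psi:=1+u_r$ on $\dB$,
\[
\dot E=\tfrac12\mean{\psi^2+u_\theta^2+1},\qquad
\frac{\dot L}{L}=\mean{p\psi},\qquad
\frac{\dot A}{A}=2I\mean{p^2}.
\]
Moreover $\dot G=\dot E+(1-2I)\dot L/L-(1-I)\dot A/A$. Using
$(1-2I)^2+4I(1-I)=1$, we complete the square:
\[
2\dot G=\mean{\big(\psi+(1-2I)p\big)^2}+\mean{1+u_\theta^2-p^2}.
\]
This is nonnegative by Lemma~\ref{lem:circle}. As $t\to0$, the function
$u^t-\log t$ tends to the constant $u(0)$ in $C^1(\Bc)$. Hence $G(u^t)\to0$, and
$G(u)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
\textbf{Step 1:} By Trudinger's inequality \cite{Tru} and the trace theorem, $e^u$
stays bounded in $L^\gamma(\B)$ and in $L^\gamma(\dB)$, for each finite $\gamma$,
when $u$ ranges over a bounded subset of $H^1(\B)$. Thus $A$ and $L$ are $C^1$
functionals on $H^1(\B)$. Lemma~\ref{lem:mono} and density give $G\ge0$ on
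$H^1(\B)$, and both inequalities follow.

\medskip
\noindent\textbf{Step 2:} Suppose that $G(u)=0$. By \eqref{eq:split}, $u$ minimizes
$F_\alpha$ for $\alpha=2-2I(u)$. It is therefore a weak solution of \eqref{eq:main}
with
\begin{equation}\label{eq:EL}
\lambda=1,\qquad K=\frac{2\alpha}{A(u)},\qquad k=\frac{1-\alpha}{L(u)} .
\end{equation}
By the integrability in Step 1 and elliptic regularity for the Neumann problem,
$u\in C^\infty(\Bc)$. Theorem~\ref{thm:class} gives
$u=T_\phi u_\epsilon=T_\phi w_q+c$ with $q=K/\epsilon^2>-1$.

\medskip
\noindent\textbf{Step 3:} Conversely, direct integration gives
\[
L(w_q)=1,\qquad A(w_q)=1+q,\qquad E(w_q)=\log(1+q)-\frac q{1+q}.
\]
So $G(w_q)=0$, and $w_q$ minimizes $F_\alpha$ for $\alpha=2q/(1+q)$. The action
$T_\phi$ preserves $A$, $L$ and the Euler--Lagrange equation \eqref{eq:main},
\eqref{eq:EL}. Hence every $T_\phi w_q$ is a critical point of $F_\alpha$. Since
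$\Aut$ is connected, $F_\alpha(T_\phi w_q)=F_\alpha(w_q)=m_\alpha$, and
\eqref{eq:split} gives $G(T_\phi w_q)=0$. This proves the equality statement in (1).

Finally, by \eqref{eq:split}, equality in (2) means that $G(u)=0$ and
$I(u)=1-\alpha/2$. As $I(T_\phi w_q+c)=1/(1+q)$, the last condition is
$q=\alpha/(2-\alpha)$.
\end{proof}

\end{document}
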